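\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, stmaryrd, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\frakQ}{\mathfrak{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
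\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Tmon}{T^{\mathrm{mon}}}
\newcommand{\Tord}{T^{\mathrm{ord}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Purity of turning loci along arbitrary polar divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya proved that the turning locus of a formal flat meromorphic connection has pure codimension 2 when the polar divisor has normal crossings. We remove the hypothesis on the divisor. Purity holds along every divisor if the exponential parts and their differences are required to be units times monomials in the branches of the divisor, a requirement which is automatic for normal crossings. It also holds for Mochizuki's stronger notion of goodness. Without the monomial requirement, purity holds whenever the divisor has normal crossings in codimension 2, but fails in general: every closed subset of codimension at least 2 in a smooth affine variety is a turning locus. For divisors with normal crossings in codimension 2, we also prove a finer purity theorem, which is new even for normal crossings divisors. The non-Cartier locus of the irregularity b-divisor of a single connection has pure codimension 2, and away from this locus the connection decomposes formally according to slopes.
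\end{abstract}

\maketitle

\section*{Introduction}

After a root of $z$ is adjoined, a differential module over $\CC((z))$ splits into regular modules twisted by exponentials; this is the theorem of Hukuhara, Levelt and Turrittin (HLT). For a flat meromorphic connection in several variables, the theorem applies at each generic point of the polar divisor. The decompositions obtained there may degenerate at special points, called \emph{turning points}. Sabbah \cite{sabbah} conjectured for surfaces that turning points can be removed by blowing up, and this was proved in all dimensions by Kedlaya \cite{K1,K2} and Mochizuki \cite{M1,M2}.

This paper is about where turning points can lie before one blows up. In the rest of the introduction we recall the known purity theorems, describe our extensions of them, and discuss related work. Throughout, $\calE$ is a flat meromorphic connection with poles along a divisor $Z$ on a nondegenerate differential scheme $X$. For instance, $X$ may be a smooth variety in characteristic $0$ or the spectrum of $\CC\llbracket x_1,\dots,x_n\rrbracket$.

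\subsection{Purity of the turning locus}

A \emph{good formal structure} at a point is a formal decomposition $\bigoplus_\alpha E(\phi_\alpha)\otimes\calR_\alpha$, on a finite cover ramified only over $Z$, in which the $\calR_\alpha$ are regular and each $\phi_\alpha$ and $\phi_\alpha-\phi_\beta$ is either holomorphic or the inverse of a holomorphic function. The turning locus $T$ is the set of points where no such structure exists. It has pure codimension 2 in $X$ if $Z$ is smooth, by Andr\'e \cite[Corollaire~3.4.3]{andre}, and more generally if $Z$ has normal crossings, by Kedlaya \cite[Theorem~2.3.1]{K3}. For other divisors, \cite[Corollary~3.1.5]{K3} gives only the lower bound 2 for the codimension.

When $Z$ has normal crossings, those $\phi_\alpha$ and $\phi_\alpha-\phi_\beta$ which have poles are automatically units times fractional monomials in the equations of the branches of $Z$. Let us call a good formal structure \emph{monomial} if it has this property. Our main result (Theorem~\ref{T:purity}) is that \emph{for every divisor $Z$, the set of points without a monomial formal structure is closed of pure codimension $2$}. This contains the theorems of Andr\'e and Kedlaya. We prove the same statement for Mochizuki's notion of goodness, in which the pole orders must also be totally ordered.

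It follows that $T$ itself has pure codimension 2 as soon as $Z$ has normal crossings at the points of codimension 2 of $X$ (Theorem~\ref{T:nodal}). No condition is imposed in higher codimension. For example, $Z$ may be any normal hypersurface, or the cone over any nodal plane curve.

\subsection{Purity for the irregularity b-divisor}

The irregularities of $\calE$ along all divisors on all blowups of $X$ make up its \emph{irregularity b-divisor}. Let $N(\calE)$ be the locus where this b-divisor does not come from a Cartier divisor on $X$. For normal crossings divisors, Kedlaya's numerical criterion says that $T=N(\calE)\cup N(\End\calE)$, so his purity theorem is a statement about this union.

We show that \emph{$N(\calE)$ alone has pure codimension $2$} whenever $Z$ has normal crossings in codimension 2 (Theorem~\ref{T:irr}). Moreover, at a point outside $N(\calE)$, the connection is formally a direct sum of pieces, each of which has a single slope along every divisor of every blowup. The numerical criterion also extends to these divisors. The theorem has a counterpart for arbitrary $Z$, in which the decomposition is built into the definition of the locus.

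\subsection{Limits of purity}

One might hope that $T$ and $N(\calE)$ are pure for every $Z$. This is as false as possible: every closed subset of codimension at least 2 in a smooth affine variety occurs as a locus of either kind (Theorem~\ref{T:counter}). Both statements already fail in dimension 3 for a divisor whose only singularities in codimension 2 are tacnodes. The statement about $N(\calE)$ also fails when they are ordinary cusps; we do not know whether cusps alone can make $T$ impure.

\subsection{Some related work}

The proof in \cite{K3} rests on the convexity of irregularity as a function of monomial valuations, which is tied to normal crossings, and it uses resolution of turning points. Our proof of Theorem~\ref{T:purity} uses neither; that the second ingredient should be avoidable was suggested in \cite[Remark~2.3.3]{K3}. Instead, we extend projectors from the generic point of one branch of $Z$ to the whole formal neighborhood of a point, by means of Taylor series (Lemma~\ref{L:extension}). Several of the ideas have antecedents.

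\begin{itemize}
\item
Mochizuki \cite[\S 2.7]{M2} extends formal decompositions across subsets of codimension at least 3 in the normal crossings setting. The main new difficulties for us are that a branch of $Z$ may cross itself, and that the local fundamental group of $X\setminus Z$ need not be abelian.

\item
Lemma~\ref{L:extension} belongs to the circle of Faltings's theorems on formal functions \cite{faltings} and the connectedness theorem of Fulton and Hansen \cite{fulton-hansen}. The condition of normal crossings in codimension 2 is the one under which Fulton \cite{fulton} and L\^e--Saito \cite{le-saito} proved that fundamental groups of complements are abelian. We do not use these results, but they suggested our approach.

\item
The calculation on surfaces in \S\ref{subsec:surfaces} uses integrality properties of the leading terms of the forms $d\phi_\alpha$. Properties of this kind were studied by Andr\'e \cite[\S 3]{andre} and Xiao \cite{xiao}. We combine them with a version of the classical splitting lemma \cite[Lemme~2.2.1]{andre}.

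\item
On projective varieties, Hu and Teyssier \cite{hu-teyssier} bound the degrees of turning loci, and Mochizuki \cite{M3} proves boundedness of resolutions of turning points. Those results are global, whereas ours are local and apply to formal connections.
\end{itemize}

\section{Formal structures}

We begin with the definitions, and with the results from the literature that we need.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout this paper, $X$ is a nondegenerate differential scheme in the sense of \cite[Definitions~3.1.2, 3.2.2]{K2}. Thus $X$ is a noetherian, separated, excellent $\QQ$-scheme with a coherent sheaf $\calD_X$ which has a Lie bracket and acts by derivations. Each local ring of $X$ has a regular system of parameters $x_1,\dots,x_n$ and commuting elements $\del_1,\dots,\del_n$ of $\calD_X$ with $\del_i(x_j)=\delta_{ij}$. We fix a reduced divisor $Z$ on $X$ and a \emph{$\nabla$-module} $\calE$ over $\calO_X(*Z)$, that is, a locally free module of finite rank with a flat action of $\calD_X$. The empty set counts as having pure codimension 2.
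\end{hypothesis}

\subsection{Exponential parts}

\begin{defn}
Let $F$ be a field complete for a discrete valuation $v$, with valuation ring $\frako$ and residue characteristic $0$. Let $V$ be a $\nabla$-module over $F$, where one of the given derivations is \emph{transversal}: it preserves $\frako$ and takes a uniformizer to a unit. Write $E(\phi)$ for the module of rank 1 with connection $d+d\phi$. The HLT theorem gives a unique decomposition
\[
V\otimes\overline F=\bigoplus_{\phi\in\overline F/\overline{\frako}}E(\phi)\otimes\calR_\phi
\]
with each $\calR_\phi$ regular. We call its projectors the \emph{HLT projectors}. The classes $\phi$, counted with multiplicity $\rank\calR_\phi$, are the \emph{exponential parts} of $V$, and the nonzero ones are \emph{polar}. The \emph{slope} of $\phi$ is $\max\{0,-v(\phi)\}$, and the sum of the slopes is the \emph{irregularity} of $V$. Grouping summands by slope gives the \emph{slope projectors}, which are defined over $F$.
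\end{defn}

\begin{remark} \label{R:HLT}
We use the following standard facts freely; see \cite[\S\S 2.3--2.5]{andre}. The decomposition can be computed from any one transversal derivation, and is stable under all of the derivations. Each $\calR_\phi$ has a lattice stable under all logarithmic derivations. The decomposition is compatible with horizontal maps, tensor products, field automorphisms and field extensions.

If $V$ is \emph{nonsingular}, meaning that it has a lattice stable under a transversal derivation, then it is trivial for that derivation. Consequently, a horizontal element of $V\otimes\overline F$ is defined over an unramified extension of $F$ and has no pole.
\end{remark}

\subsection{Good formal structures}

\begin{defn} \label{D:local}
For a prime $\frakq$ of a ring $R$, let $\wt R_\frakq$ be the completion of the strict henselization of $R_\frakq$. Given $x\in X$, put $A=\wt\calO_{X,x}$. Then $A=k\llbracket x_1,\dots,x_n\rrbracket$ with $k$ algebraically closed and $\del_i=\del/\del x_i$. Write the equation of $Z$ in $A$ as a product $f=f_1\cdots f_r$ of nonassociate primes, the \emph{branches}, and put $f^a=\prod f_i^{a_i}$ for $a\in\QQ^r$. Let $M$ be the $\nabla$-module over $A[1/f]$ induced by $\calE$. We keep this notation whenever a point $x$ is under discussion.

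We say that $Z$ has \emph{normal crossings} at $x$ if the branches are part of a regular system of parameters. Only finitely many points of codimension 2 in $X$ lack this property; let $\Sigma$ be the union of their closures. If $\Sigma=\emptyset$, we say that $Z$ has \emph{normal crossings in codimension $2$}.
\end{defn}

\begin{defn}
A \emph{cover} of $A$ is the normalization $B$ of $A$ in a finite Galois extension of $\Frac A$, such that $B[1/f]$ is \'etale over $A[1/f]$. It is a complete local domain with residue field $k$. A \emph{boundary prime} of $B$ is a height one prime containing $f$. We normalize the valuation at a boundary prime over $f_i$ so that $f_i$ has value 1.

A \emph{Kummer cover} is one of the form $A[f_1^{1/h},\dots,f_r^{1/h}]$. This ring is a local complete intersection and is regular in codimension 1, so it is indeed normal.
\end{defn}

\begin{defn} \label{D:good}
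An \emph{admissible decomposition} of $M$ over a cover $B$ is a decomposition of $\nabla$-modules
\[
M\otimes_AB=\bigoplus_{\alpha}E(\phi_\alpha)\otimes\calR_\alpha ,
\]
where the $\phi_\alpha\in B[1/f]$ are distinct modulo $B$, and each $\calR_\alpha$ is nonzero and regular at all boundary primes. Let $\Psi$ be the set of those $\phi_\alpha$ and $\phi_\alpha-\phi_\beta$ which are not in $B$. The decomposition is
\begin{enumerate}
\item[(i)] a \emph{good} formal structure if $\psi^{-1}\in B$ for all $\psi\in\Psi$;
\item[(ii)] a \emph{monomial} formal structure if each $\psi\in\Psi$ equals $uf^{-a(\psi)}$ with $u\in B^\times$ and $a(\psi)\in\QQ_{\geq0}^r$;
\item[(iii)] an \emph{ordered} formal structure if it is monomial and each of the sets $\{a(\phi_\alpha)\}$ and $\{a(\phi_\alpha-\phi_\beta)\}$ is totally ordered componentwise.
\end{enumerate}
Here $a(\psi)=0$ for $\psi\in B$. Let $T\subseteq\Tmon\subseteq\Tord$ be the sets of $x\in X$ at which there is, respectively, no good, monomial, or ordered formal structure over any cover. We call $T$ the \emph{turning locus}.
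\end{defn}

\begin{remark} \label{R:nc}
Condition (i) is that of \cite[Definition~2.1.3]{K3}. Where $Z$ has normal crossings, Abhyankar's lemma lets us take $B$ to be a Kummer cover. The units of $B[1/f]$ are then units of $B$ times monomials, so (i) and (ii) are equivalent; and (iii) is Mochizuki's definition \cite[\S 1.2]{M3}.

We complete at the point $x$, as in \cite{K1,M3}, whereas \cite{K3} completes along a stratum of $Z$. At points of normal crossings the two conventions give the same turning locus, since it is characterized by Theorem~\ref{T:kedlaya}(c) below on both $X$ and $\Spec A$.
\end{remark}

\begin{defn}
We say that $M$ is \emph{split} if its slope projectors along every branch lie in $\End M$. They are then horizontal, so they commute with each other. Thus $M$ is split if and only if $M=\bigoplus_{a\in\QQ_{\geq0}^r}M_a$, where all slopes of $M_a$ along $f_i$ equal $a_i$. Let $S$ be the set of $x\in X$ at which $M$ is not split.
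\end{defn}

\begin{lemma} \label{L:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] In an admissible decomposition, the HLT projectors at the boundary primes are sums of the projectors $e_\alpha$ onto the summands. The $e_\alpha$ are the nonzero products obtained by choosing one HLT projector at each boundary prime. Hence the $e_\alpha$ and the classes of the $\phi_\alpha$ modulo $B$ are unique, and the decomposition is inherited by direct summands of $M$.
\item[(b)] If $M$ has a monomial formal structure, then $M$ and $\End M$ are split.
\item[(c)] Let $A\to A'$ be a regular homomorphism of rings as in Definition~\ref{D:local}, compatible with derivations and not necessarily local. If $M$ is split, or has a good, monomial, or ordered formal structure, then so does $M\otimes_AA'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because, by normality, $\phi_\alpha-\phi_\beta$ has a pole at some boundary prime when $\alpha\neq\beta$. For (b), the sum of those $e_\alpha$ for which $a(\phi_\alpha)_i=s$ is the projector onto slope $s$ at every boundary prime over $f_i$. It is therefore Galois invariant, so it lies in $\End M$. The same argument applies to $\End M$. For (c), the ring $B\otimes_AA'$ is a product of covers of $A'$, whose boundary primes lie over boundary primes of $B$. We pull back the decomposition to one of these covers and merge summands whose $\phi_\alpha$ have become congruent. Slope projectors pull back to slope projectors.
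\end{proof}

\subsection{Irregularity b-divisors}

\begin{defn}
Let $I_X$ be the divisor whose multiplicity along each component of $Z$ is the irregularity of $\calE$ there. The \emph{non-Cartier locus} $N(\calE)$ is the complement of the largest open set $U$ such that, for every divisorial valuation $v$ centered on $U$, the irregularity of $\calE$ at $v$ is $v(I_X)$.
\end{defn}

\begin{theorem}[Kedlaya] \label{T:kedlaya}
The following statements hold.
\begin{enumerate}
\item[(a)] If $Z$ has normal crossings, then $T$ is a nowhere dense closed subset of $Z$.
\item[(b)] There is a modification $\pi:Y\to X$, with $Y$ regular and $\pi^{-1}(Z)$ a normal crossings divisor, such that $\pi^*\calE$ has no turning points.
\item[(c)] If $Z$ has normal crossings, then $T=N(\calE)\cup N(\End\calE)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Proposition~5.1.4, Theorem~8.1.3, Proposition~5.2.3]{K2}, respectively.
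\end{proof}

\begin{remark} \label{R:resolution}
We call $\pi$ as in (b) a \emph{resolution of turning points}. Along a normal crossings divisor, a module which is regular at the generic points has a logarithmic lattice \cite[Theorems~3.2.2, 4.1.4]{K1}. So the exponential parts at any divisorial valuation $v$ can be read off from the good formal structure at its center on $Y$. In particular the irregularity at $v$ is $v(I_Y)$, and
\[
N(\calE)=\pi(\Supp D),\qquad D=\pi^*I_X-I_Y .
\]
Thus $N(\calE)$ has codimension at least 2, and its formation commutes with regular base change, such as $\Spec A\to X$. By blowing up further, we may take $\pi$ to be projective, and for a surface to be a composition of point blowups.
\end{remark}

\section{Purity of the turning locus}

In this section we show that monomial formal structures are detected in codimension 2. From Theorem~\ref{T:kedlaya} we use only part (a).

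\setcounter{theorem}{0}
\begin{hypothesis}
In \S\ref{subsec:extension} and \S\ref{subsec:local}, let $A$, $f$, $M$ be as in Definition~\ref{D:local}, with $n\geq2$.
\end{hypothesis}

\subsection{An extension lemma} \label{subsec:extension}

\begin{remark} \label{R:integral}
Let $B$ be a cover of $A$, let $\frakP$ be a boundary prime, and let $C$ be the normalization of $B/\frakP$. This is a complete local domain with residue field $k$. Let $u\in\Frac C$. Suppose that for each height two prime $\frakQ\supset\frakP$ and each height one prime $\frakP'$ of $\wt B_\frakQ$ over $\frakP$, the image of $u$ lies in $\wt B_\frakQ/\frakP'$. Then $u\in C$.

Indeed, $C\otimes_B\wt B_\frakQ$ is the normalization of $\wt B_\frakQ/\frakP\wt B_\frakQ$ by excellence, so $u\in C_\frakQ$ by faithful flatness. Every height one prime of $C$ lies over such a $\frakQ$, since $B$ is universally catenary.
\end{remark}

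In the next lemma, the different analytic branches of $g=0$ through $\frakq$ may give different extensions of $u$. This is what allows us to deal with self-crossings.

\begin{lemma} \label{L:extension}
Let $g$ be a branch of $f$, let $F$ be the completion of $\Frac A$ along $g$, and let $u\in F$. Suppose that for each height two prime $\frakq\ni g$ and each prime factor $g'$ of $g$ in $\wt A_\frakq$, the image of $u$ in the completion of $\Frac\wt A_\frakq$ along $g'$ lies in $\wt A_\frakq[1/f]$. Then $u\in A[1/f]$.
\end{lemma}
\begin{proof}
For all but finitely many $\frakq\ni g$, the element $f$ is prime in $\wt A_\frakq$. After multiplying $u$ by a power of $f$, we may therefore assume that $u$ lies in the valuation ring $\frako$ of $F$ and that all of its images lie in the rings $\wt A_\frakq$. We will show that $u\in A$.

Let $C$ be the normalization of $A/(g)$, with maximal ideal $\frakm$. The $\del_j$ act on $\frako$ and on each $\wt A_\frakq$. For $w\in\frako$ and a multi-index $J$, let $c_J(w)\in\Frac C$ be the residue of $\del^Jw/J!$. Let $\Lambda$ be the set of $w\in\frako$ such that $c_J(w)\in C$ for all $J$. It is a vector space over $k$, stable under the $\del_j$ and containing $A$. By Remark~\ref{R:integral}, it contains $u$. For $w\in\Lambda$, put
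\[
\tau(w)=\sum_Jc_J(w)(-x)^J\in C;
\]
the series converges $\frakm$-adically.

We claim that $\tau(w)\in k$. For any $k$-derivation $\delta$ of $C$, we have the chain rule
\[
\delta(c_0(w))=\sum_jc_0(\del_jw)\,\delta(x_j)\qquad(w\in\frako).
\]
Indeed, it holds for $w\in A$, hence for $w\in A_{(g)}$, and both sides depend only on $w$ modulo $g^2$. Applying it to the derivatives of $w$, we see that the series for $\delta(\tau(w))$ telescopes to $0$. Now $C$ is finite over a power series ring $k\llbracket y_1,\dots,y_{n-1}\rrbracket$, and a nonzero multiple of each $\del/\del y_j$ preserves $C$. So the minimal polynomial of $\tau(w)$ over this ring has constant coefficients, which proves the claim.

Let $\overline c_J\in k$ be the residue of $c_J(u)$. After subtracting $\sum_J\overline c_Jx^J\in A$ from $u$, we may assume that the ideal $\frakc$ generated by all of the $c_J(u)$ is contained in $\frakm$. Then $\tau(\del^Ju)\in k\cap\frakm=0$ for all $J$. This equation shows that $c_J(u)\in\frakm\frakc$, since ideals of $C$ are closed. By Nakayama's lemma, $\frakc=0$. Finally, some $\del_jg$ is not divisible by $g$. If $u$ had finite valuation $m$, then $\del_j^mu$ would have nonzero residue. Hence $u=0$.
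\end{proof}

\begin{cor} \label{C:split}
If $M\otimes\wt A_\frakq$ is split for every height two prime $\frakq$, then $M$ is split.
\end{cor}
\begin{proof}
Write the projective module $\End M$ as a summand of a free module, and apply Lemma~\ref{L:extension} to the coordinates of the slope projectors along each branch.
\end{proof}

\subsection{A local calculation} \label{subsec:local}

The plan is to construct the summands of a monomial formal structure over some cover, then to show that they are defined over a Kummer cover, and only then to construct the $\phi_\alpha$. The order matters, because the last step needs a Cohen--Macaulay ring.

\begin{hypothesis}
Throughout \S\ref{subsec:local}, assume that $M\otimes\wt A_\frakq$ has a monomial formal structure for every height two prime $\frakq$ of $A$. Put $M^+=M\oplus A[1/f]$, which satisfies the same assumption.
\end{hypothesis}

\begin{lemma} \label{L:summands}
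There exist a cover $B$ and a decomposition $M^+\otimes B=\bigoplus_\alpha M_\alpha$ into nonzero $\nabla$-submodules, permuted by the Galois group, with the following properties.
\begin{enumerate}
\item[(a)] At each boundary prime $\frakP$, the module $M_\alpha$ has a single exponential part $\phi_{\alpha,\frakP}$.
\item[(b)] For $\alpha\neq\beta$, there is a nonzero $a=a(\alpha,\beta)\in\QQ_{\geq0}^r$ such that $\phi_{\alpha,\frakP}-\phi_{\beta,\frakP}$ has slope $a_i$ for every $i$ and every $\frakP$ over $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:basic}(b) and Corollary~\ref{C:split}, the module $H=\End M^+$ is split. Put $K=\Frac A$, and let $H_i\subseteq H\otimes K$ be the centralizer of the part of $H$ which has slope $0$ along $f_i$. Over an algebraic closure of the completion of $K$ along $f_i$, this part consists of the endomorphisms which preserve the HLT decomposition of $M^+$. So there $H_i$ becomes the span of the HLT projectors, and hence $H_i$ is a finite \'etale $K$-algebra.

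Let $L$ be the compositum of the splitting fields of the $H_i$, and let $B$ be the normalization of $A$ in $L$. The primitive idempotents of $H_i\otimes L$ are the HLT projectors at every height one prime of $B$ over $f_i$. In particular they are horizontal, so they commute with the primitive idempotents of each $H_j\otimes L$. By Remark~\ref{R:HLT}, they are unramified and have no poles along divisors not contained in $f=0$. Hence they lie in $H\otimes B$, and $B$ is a cover by Zariski--Nagata purity.

Let the $M_\alpha$ be the images of the nonzero products obtained by choosing one primitive idempotent for each $i$. Then (a) holds. The module $\Hom(M_\beta,M_\alpha)$ has a single slope at any one prime over $f_i$. It is therefore contained in the image of one of the slope projectors of $H$ along $f_i$, and so it has the same slope $a_i$ at all primes over $f_i$. If $\alpha\neq\beta$, then $M_\alpha$ and $M_\beta$ are separated by some $H_i$, and for this $i$ we have $a_i>0$.
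\end{proof}

We enlarge $B$ so that it contains a Kummer cover $B_0$ containing all of the $f^{a(\alpha,\beta)}$. By averaging over conjugates, we may represent $\phi_{\alpha,\frakP}$ by an element of the completion of $\Frac B$ at $\frakP$.

\begin{lemma} \label{L:local reps}
For each height two prime $\frakQ$ of $B$ containing $f$, there exist $\phi_{\alpha,\frakQ}\in\wt B_\frakQ[1/f]$ which represent the exponential part of $M_\alpha$ at every boundary prime of $\wt B_\frakQ$. If $a=a(\alpha,\beta)$ and $f^a\in\frakQ$, then $f^a(\phi_{\alpha,\frakQ}-\phi_{\beta,\frakQ})$ is a unit of $\wt B_\frakQ$.
\end{lemma}
\begin{proof}
Put $\frakq=\frakQ\cap A$. Choose a cover $B'$ of $\wt A_\frakq$ which contains $\wt B_\frakQ$ and over which $M^+$ has a monomial formal structure. Each HLT projector at a boundary prime of $B'$ acts on $M_\alpha\otimes B'$ as $0$ or $1$. By Lemma~\ref{L:basic}(a), the module $M_\alpha\otimes B'$ thus lies in a single summand $E(\phi'_\alpha)\otimes\calR'$ of the formal structure.

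The conjugates of $\phi'_\alpha$ over $\wt B_\frakQ$ also represent the exponential part of $M_\alpha$ at every boundary prime, so they are congruent modulo $B'$. Let $\phi_{\alpha,\frakQ}$ be their average. If $f^a\in\frakQ$, then $\phi'_\alpha-\phi'_\beta$ has a pole, so it is a unit times a monomial. Comparing pole orders shows that the monomial is $f^{-a}$, up to a unit. Adding an element of $B'$ preserves this property.
\end{proof}

\begin{lemma} \label{L:constant}
Let $\alpha\neq\beta$, put $a=a(\alpha,\beta)$, and fix $i$ with $a_i>0$. For $\frakP$ over $f_i$, let $C_\frakP$ be the normalization of $B/\frakP$, and let $u_\frakP$ be the residue at $\frakP$ of $f^a(\phi_{\alpha,\frakP}-\phi_{\beta,\frakP})$. Then $u_\frakP\in C_\frakP^\times$, and its image $c(\alpha,\beta)\in k^\times$ in the residue field does not depend on $\frakP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:local reps} and Remark~\ref{R:integral}, both $u_\frakP$ and $u_\frakP^{-1}$ lie in $C_\frakP$.

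Grothendieck's connectedness theorem \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{sga2} states that in the spectrum of a complete local domain of dimension $n$, any two components of a hypersurface are joined by a chain of components in which consecutive members meet in dimension at least $n-2$. It thus suffices to compare two primes $\frakP_1,\frakP_2$ over $f_i$ contained in a common height two prime $\frakQ$.

Let $\kappa$ be the residue field of $\wt B_\frakQ$, and let $\overline u\in\kappa$ be the residue of $f^a(\phi_{\alpha,\frakQ}-\phi_{\beta,\frakQ})$. Choosing a height one prime of $\wt B_\frakQ$ over $\frakP_j$ gives a $B$-algebra homomorphism $C_{\frakP_j}\to\kappa$ which takes $u_{\frakP_j}$ to $\overline u$. Its image lies in the integral closure $\overline C$ of $B/\frakQ$ in $\kappa$. The ring $\overline C$ is local with residue field $k$, and is integral over this image. So the images of $u_{\frakP_1}$ and $u_{\frakP_2}$ in $k$ are both equal to that of $\overline u\in\overline C$.
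\end{proof}

\begin{lemma} \label{L:Kummer}
The summands $M_\alpha$ are defined over the Kummer cover $B_0$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Gal(B/B_0)$ have order $m$, and suppose that $\sigma\alpha\neq\alpha$. The pairs $(\sigma^j\alpha,\sigma^{j+1}\alpha)$ all have the same vector $a$. Fix $i$ with $a_i>0$. Since $\sigma$ fixes $f^a$ and $k$, and the constants of Lemma~\ref{L:constant} do not depend on $\frakP$, these pairs also have the same constant $c\in k^\times$. But for any $\frakP$ over $f_i$,
\[
\sum_{j=0}^{m-1}\bigl(\phi_{\sigma^j\alpha,\frakP}-\phi_{\sigma^{j+1}\alpha,\frakP}\bigr)=0 .
\]
Multiplying by $f^a$ and taking residues gives $mc=0$, a contradiction.
\end{proof}

\begin{prop} \label{P:local}
The module $M$ has a monomial formal structure over a Kummer cover. If $M\otimes\wt A_\frakq$ has an ordered formal structure for every height two prime $\frakq$, then this structure is ordered.
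\end{prop}
\begin{proof}
By Lemma~\ref{L:Kummer}, we may take $B=B_0$ in the preceding lemmas. Fix $\alpha$, and choose $m>0$ so that each $f^m\phi_{\alpha,\frakP}$ is integral at $\frakP$. The classes of these elements modulo $f^m$ define an element $\rho$ of $\prod_\frakP B_\frakP/(f^m)$, the total ring of fractions of $B/(f^m)$.

Let $\frakQ\ni f$ have height two. Over $\wt B_\frakQ$, the element $\rho$ becomes the class of $f^m\phi_{\alpha,\frakQ}$, which lies in $\wt B_\frakQ$ by normality. By faithful flatness, $\rho\in B_\frakQ/(f^m)$. Since $B/(f^m)$ is Cohen--Macaulay, it follows that $\rho\in B/(f^m)$. Lifting $\rho$ and dividing by $f^m$, we obtain $\phi_\alpha\in B[1/f]$ which represents $\phi_{\alpha,\frakP}$ at every $\frakP$.

We now have an admissible decomposition of $M^+$. For $\alpha\neq\beta$, the element $f^{a(\alpha,\beta)}(\phi_\alpha-\phi_\beta)$ has no poles, so it lies in $B$. By Lemma~\ref{L:constant}, it is a unit. Because of the trivial summand of $M^+$, one of the $\phi_\alpha$ lies in $B$. So the decomposition is a monomial formal structure, and $M$ inherits one by Lemma~\ref{L:basic}(a).

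If two vectors $a,a'$ are incomparable, then $a_i<a'_i$ and $a_j>a'_j$ for some $i,j$. They remain incomparable at a height two prime containing $f_i$ and $f_j$. This proves the last assertion.
\end{proof}

\subsection{Globalization}

\begin{theorem} \label{T:purity}
Let $X$ be a nondegenerate differential scheme, let $Z$ be any reduced divisor on $X$, and let $\calE$ be a $\nabla$-module over $\calO_X(*Z)$. Then each of $\Tmon$, $\Tord$ and $S$ is a closed subset of $X$ of pure codimension $2$.
\end{theorem}
\begin{proof}
Let $\Theta$ be one of the three sets. By the HLT theorem, it contains no point of codimension at most 1. At a regular point of $Z$, a good formal structure is ordered and $M$ is then split. So by Theorem~\ref{T:kedlaya}(a), the set $\Theta_2$ of points of codimension 2 in $\Theta$ is finite. We show that $\Theta$ is the closure of $\Theta_2$.

Suppose that $x$ is not in this closure. A height two prime $\frakq$ of $A$ lies over a generization $y$ of $x$ of codimension at most 2, so $y\notin\Theta$. By Lemma~\ref{L:basic}(c) applied to $\wt\calO_{X,y}\to\wt A_\frakq$, the module $M\otimes\wt A_\frakq$ has the property in question. By Proposition~\ref{P:local} or Corollary~\ref{C:split}, $x\notin\Theta$.

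Conversely, suppose that $x\notin\Theta$, and let $y$ be a generization of $x$ of codimension 2. Let $\frakq$ be minimal among the primes of $A$ over $y$. By Lemma~\ref{L:basic}(c), the property holds over $\wt A_\frakq$, and we must descend it to $\wt\calO_{X,y}$. Using parameters $s,t$ and derivations $\del_s,\del_t$ at $y$, we identify $\wt\calO_{X,y}\to\wt A_\frakq$ with $\kappa\llbracket s,t\rrbracket\to\kappa'\llbracket s,t\rrbracket$ for an extension $\kappa'/\kappa$ of algebraically closed fields. The branches remain prime under this map. The group $G=\Aut(\kappa'/\kappa)$ acts on coefficients, and an element of $\kappa'$ with finite orbit lies in $\kappa$. Slope projectors are fixed by $G$, so they descend.

By Proposition~\ref{P:local} with $n=2$, a monomial formal structure over $\kappa'$ is defined over a Kummer cover $B'$, which is the base change of a Kummer cover $B$ of $\kappa\llbracket s,t\rrbracket$. By Lemma~\ref{L:basic}(a), the group $G$ permutes the finitely many projectors $e_\alpha$ and, for large $m$, the classes of $f^m\phi_\alpha$ in $B'/(f^m)$. Their coefficients, taken modulo any power of the maximal ideal, therefore lie in $\kappa$. So the $e_\alpha$ and the classes of the $\phi_\alpha$ descend to $B$. They give a monomial formal structure with the same vectors $a(\psi)$. Hence $y\notin\Theta$.
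\end{proof}

\begin{theorem} \label{T:nodal}
The sets $T$ and $\Tmon$ agree on $X\setminus\Sigma$. In particular, if $Z$ has normal crossings in codimension $2$, then the turning locus $T$ is closed of pure codimension $2$.
\end{theorem}
\begin{proof}
Let $x\notin\Sigma\cup T$. For every height two prime $\frakq$ of $A$, the module $M\otimes\wt A_\frakq$ has a good formal structure by Lemma~\ref{L:basic}(c). The divisor $f=0$ has normal crossings at $\frakq$, so this structure is monomial by Remark~\ref{R:nc}. By Proposition~\ref{P:local}, $x\notin\Tmon$.
\end{proof}

\section{Purity for irregularity b-divisors}

We now turn to $N(\calE)$. We show that a module whose irregularity is Cartier is split at a normal crossing on a surface, and that for a split module the Cartier property is detected in codimension 2. Theorem~\ref{T:purity} links the two statements.

\subsection{A calculation on surfaces} \label{subsec:surfaces}

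\begin{hypothesis}
In the next two lemmas, $k$ is algebraically closed of characteristic $0$, $R=k\llbracket t,z\rrbracket$, and $M$ is a $\nabla$-module over $R[1/t]$. Write the polar exponential parts of $M$ along $t=0$, with multiplicity, as
\[
\phi_j=u_jt^{-m_j}+(\text{higher powers of }t)\qquad(j=1,\dots,l).
\]
Here $m_j\in\QQ_{>0}$ and $u_j$ is a nonzero Puiseux series in $z$. A prime denotes $d/dz$. Note that if $u_j'/u_j$ is integral, then $\ord u_j=0$.
\end{hypothesis}

\begin{lemma} \label{L:lattice}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\sum_j\ord u_j=0$, then each $u_j'/u_j$ is integral.
\item[(b)] Suppose that each $u_j$ lies in $k\llbracket z\rrbracket^\times$. Decompose $M\otimes k((z))((t))$ by grouping the polar exponential parts according to the pair $(m_j,\,u_j'(0)/u_j(0))$, with the regular part as one more summand. Then this decomposition is defined over $R[1/t]$.
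\end{enumerate}
\end{lemma}
\begin{proof}
For both statements we may replace $t$ by a root. So assume that the HLT decomposition is defined over $\ell((t))$, with $\ell$ finite Galois over $k((z))$. Choose a logarithmic lattice in each $\calR_\phi$. The sum of the Galois conjugates of their direct sum is a lattice of the same kind, and it descends to a $k((z))\llbracket t\rrbracket$-lattice. The intersection of the latter with $M$ is a finite reflexive $R$-module, so it is free. Fix a basis, and let $P_\xi$ be the matrix of $\xi=\xi_1t\del_t+\xi_2\del_z$ in this basis, for constants $\xi_1,\xi_2$. It has entries in $R[1/t]$. It is conjugate, by an invertible matrix over $\ell\llbracket t\rrbracket$, to the sum of
\[
\operatorname{diag}(\xi(\phi_1),\dots,\xi(\phi_l),0,\dots,0)
\]
and a matrix over $\ell\llbracket t\rrbracket$.

The coefficient of $t^{-m_1-\cdots-m_l}$ in the trace of $\wedge^lP_\xi$ is therefore
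\[
\prod_{j=1}^lu_j\Bigl(-m_j\xi_1+\frac{u_j'}{u_j}\xi_2\Bigr),
\]
and so this polynomial in $\xi_1,\xi_2$ has coefficients in $k\llbracket z\rrbracket$. Gauss's lemma gives (a).

For (b), we prove by induction on the rank that the finer decomposition according to the triples $(m_j,u_j(0),u_j'(0))$ is defined over $R[1/t]$. Put $m=\max_jm_j$. It suffices to show that the projector $e$ for a triple with first entry $m$ has entries in $R$. By the choice of lattice, $e=\sum_{i\geq0}e_it^i$ with the $e_i$ matrices over $k((z))$. Also $t^mP_\xi=\sum_{i\geq0}P_it^i$ with the $P_i$ matrices over $k\llbracket z\rrbracket$.

The eigenvalues of $P_0$ are $-mu_j\xi_1+u_j'\xi_2$ for $m_j=m$, and otherwise $0$. Choose $\xi_1,\xi_2\in k$ so that, at $z=0$, the eigenvalues belonging to our triple differ from all of the others. Then $e_0$ is a spectral projector of $P_0$, and has entries in $k\llbracket z\rrbracket$ by Hensel's lemma. Moreover, $[P_0,\cdot\,]$ is invertible over $k\llbracket z\rrbracket$ on the matrices which are off-diagonal with respect to $e_0$.

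Suppose that $e_0,\dots,e_{i-1}$ have entries in $k\llbracket z\rrbracket$. The equation $e^2=e$ shows that the diagonal blocks of $e_i$ do too. Since $m\geq1$, the equation $[t^mP_\xi,e]=-t^m\xi(e)$ shows the same for $[P_0,e_i]$, and hence for the off-diagonal blocks of $e_i$.
\end{proof}

\begin{lemma} \label{L:smooth}
If $N(M)=\emptyset$, then each $u_j'/u_j$ is integral.
\end{lemma}
\begin{proof}
Take a resolution of turning points by a nonempty sequence of point blowups. The strict transform of $t=0$ meets the exceptional locus at a point with coordinates $t/z^q,z$ for some $q\geq1$. Write the polar terms of the good formal structure at this point, with multiplicity, as units times $t^{-\mu_j}z^{-\nu_j}$. Here $\mu_j$ and $q\mu_j+\nu_j$ are nonnegative and not both zero. The irregularity along the exceptional curve through this point is $\sum(q\mu_j+\nu_j)$. Since $N(M)=\emptyset$, it is also $q\sum\mu_j$. So $\sum\nu_j=0$.

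Pull $M$ back to $k\llbracket\tau,\zeta\rrbracket[1/\tau]$ by putting $t=\tau^{q+1}$ and $z=\tau\zeta$. The map $R\to k((\zeta))\llbracket\tau\rrbracket$ factors through $k\llbracket t/z^q,z\rrbracket$. So the polar exponential parts of the pullback along $\tau=0$ have leading terms
\[
c_j\,\zeta^{-\nu_j}\tau^{-(q+1)\mu_j-\nu_j},\qquad c_j\in k^\times .
\]
By Lemma~\ref{L:lattice}(a) for the pullback, every $\nu_j$ is zero. Hence every $u_j$ has order $0$, and Lemma~\ref{L:lattice}(a) applies to $M$ itself.
\end{proof}

\begin{prop} \label{P:surface}
Let $A=k\llbracket x,y\rrbracket$, and let $M$ be a $\nabla$-module over $A[1/f]$, where $f$ divides $xy$. If $N(M)=\emptyset$, then $M$ is split.
\end{prop}
\begin{proof}
Slope projectors are horizontal, so they have no poles along a divisor where $M$ is nonsingular. We may thus assume that $f=xy$. Take a resolution of turning points by a nonempty sequence of point blowups. Perform only those blowups which are centered at crossing points of toric boundary divisors. This yields a toric modification $Y\to\Spec A$ whose crossing points are not turning points.

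Let $\Gamma$ be an exceptional curve of $Y$. Choose a basis $t,s$ of the group of Laurent monomials in $x,y$ such that $t$ is a uniformizer along $\Gamma$ and $s$ is a coordinate on $\Gamma\cong\PP^1$. Let $ut^{-m}$ be the leading term of a polar exponential part along $\Gamma$, so that $u$ is an algebraic function of $s$. By Lemma~\ref{L:smooth}, the algebraic function $(s/u)\,du/ds$ has no pole over any point $s\neq0,\infty$. Being a logarithmic derivative, it has no pole over $0$ or $\infty$ either. It is therefore constant, and $u=cs^\nu$ with $c\in k^\times$ and $\nu\in\QQ$.

So the leading term is $cx^{-a}y^{-b}$ for a unique nonzero $(a,b)\in\QQ^2$, which we call its \emph{type}. We give the regular part the type $(0,0)$. Types are Galois invariant, so $M$ decomposes by type over the completion of $\Frac A$ along $\Gamma$. By Lemma~\ref{L:lattice}(b), this decomposition extends to $\widehat\calO_{Y,p}[1/f]$ at each closed point $p\in\Gamma$ with $s\neq0,\infty$.

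At a crossing point $p\in\Gamma$, each polar $\phi_\alpha$ in the good formal structure is a unit times some $x^{-a}y^{-b}$. Grouping by $(a,b)$ gives a decomposition over $\widehat\calO_{Y,p}[1/f]$. If $\phi_\alpha$ has a pole along $\Gamma$, then $(a,b)$ is its type along $\Gamma$. We claim that it always has such a pole.

Since $N(M)=\emptyset$, the product of the monomials $x^{-a}y^{-b}$, with multiplicity, is the same at the two crossing points $s=0$ and $s=\infty$: its divisor is the pullback of $-I_{\Spec A}$. The monomials with a pole along $\Gamma$ contribute equally at both points. The others are negative powers of $s$ at $s=0$, and positive powers of $s$ at $s=\infty$. So there are no others, as claimed.

For each type, we now have compatible projectors at all points of the exceptional locus. After multiplying by a power of $f$, their coordinates are regular at all of these points. By faithful flatness, the coordinates define compatible sections of $\calO_\Delta$ for all effective exceptional divisors $\Delta$. By the theorem on formal functions, $\varprojlim_\Delta H^0(\Delta,\calO_\Delta)=A$. Hence $M=\bigoplus M_{(a,b)}$. Looking at the crossing points on the strict transforms of the axes, we see that $M_{(a,b)}$ has the single slope $a$ along $x=0$ and the single slope $b$ along $y=0$.
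\end{proof}

\subsection{Split modules}

\begin{hypothesis}
In this subsection, $X=\Spec A$ is as in Definition~\ref{D:local}, $\pi:Y\to X$ is a projective resolution of turning points of $M$, and $D=\pi^*I_X-I_Y$. For $y\in Y$, let $l(y)$ be the number of polar $\phi_\alpha$ in the good formal structure at $y$, counted with multiplicity $d_\alpha=\rank\calR_\alpha$.
\end{hypothesis}

The next lemma implies that $I_Y$ is nef over $X$, which is the statement of \cite[Theorem~3.2.1]{K3}. We need the more precise form given here.

\begin{lemma} \label{L:section}
Let $V$ be an integral closed subscheme of $Y$, with generic point $\eta$ and normalization $V'$. Then the pullback of $\calO(I_Y)$ to $V'$ has a nonzero section. If $l$ is constant on $V$, this pullback is trivial.
\end{lemma}
\begin{proof}
Let $g$ be a local equation of $I_Y$ at $y\in V$, and let $B$ be a cover at $y$ carrying the good formal structure. Then $w_y=g\prod\phi_\alpha^{d_\alpha}$, with the product over the polar $\phi_\alpha$, is a unit of $B$. Its residue is unchanged when the $\phi_\alpha$ are changed by elements of $B$. By Lemma~\ref{L:basic}(a), the residue of $w_\eta$ is Galois invariant, so it lies in $\kappa(\eta)^\times$. Multiplying it by $g^{-1}$ gives a nonzero rational section $b$ of $\calO(I_Y)|_V$, independent of $g$.

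Now let $y\in V$ be arbitrary, and let $\frakr$ be a minimal prime of $V$ in $B$. The $\phi_\alpha$ which remain polar at $\frakr$ are those with $\phi_\alpha^{-1}\in\frakr$. By Lemma~\ref{L:basic}, the image of $gb$ in $\Frac(B/\frakr)$ is therefore that of $w_y\prod\phi_\alpha^{-d_\alpha}\in B$, where the product is over the other polar $\phi_\alpha$. So $gb$ is integral over $\calO_{V,y}$, as in Remark~\ref{R:integral}. If $l(y)=l(\eta)$, the product is empty, and the inverse of $gb$ is integral as well.
\end{proof}

\begin{cor} \label{C:negativity}
The divisor $D$ is effective. If it is nonzero, its support contains the closed fiber of $\pi$.
\end{cor}
\begin{proof}
By Lemma~\ref{L:section}, $-D$ is $\pi$-nef, and $\pi_*D=0$. The negativity lemma \cite[Lemma~2.16]{bmp} states that for a projective birational morphism $\pi$ of normal excellent integral schemes, a Cartier divisor $D$ with $-D$ relatively nef and $\pi_*D$ effective is effective. If $D\neq0$, then $D$ meets the closed fiber, which is connected. If it did not contain this fiber, it would have positive degree on some curve in it.
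\end{proof}

\begin{prop} \label{P:split Cartier}
Suppose that $M=\bigoplus M_a$ is split and that $N(M)$ has no component of codimension $2$. Then $N(M)=\emptyset$. Moreover, at every divisorial valuation $v$ centered on $X$, all slopes of $M_a$ are equal to $v(f^a)$.
\end{prop}
\begin{proof}
The map $\pi$ resolves the turning points of each $M_a$, and $D$ is the sum of the corresponding divisors, which are effective. So we may assume that $M=M_a$. If $a=0$, then $D=-I_Y$ is both effective and antieffective, so $D=0$.

Otherwise, choose $i$ with $a_i>0$, and let $V$ be the strict transform of $f_i=0$. Then $l=\rank M$ at the generic point of $V$, and hence everywhere on $V$. By Lemma~\ref{L:section}, and since $I_X$ is principal, $\calO(D)$ is trivial on $V'$. So the pullback of $D$ to $V'$ is the divisor of an element of $H^0(V',\calO)$, which is the normalization $C$ of $A/(f_i)$. This element vanishes only over $N(M)$, hence in codimension at least 2 in $\Spec C$. It is therefore a unit, and $D$ does not meet $V$. Since $V$ meets the closed fiber, $D=0$ by Corollary~\ref{C:negativity}.

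The average slope of $M$ at $v$ is thus $v(f^a)$, and it remains to show that no slope is larger. We may assume that $v(f)>0$. Choose $a'\in\QQ^r$ with $a'_i>a_i$ for all $i$, such that $v(f^{a'})$ is not a slope of $M$ at $v$. Let $Q$ be the direct image of $E(f^{-a'})$ from a Kummer cover. All slopes of $M\otimes Q$ along $f_i$ equal $a_i'$. By Corollary~\ref{C:negativity} for $M\otimes Q$, its average slope at $v$ is at most $v(f^{a'})$. But its slopes at $v$ are the numbers $\max\{s,v(f^{a'})\}$, for $s$ a slope of $M$. So $s\leq v(f^{a'})$, and we let $a'$ tend to $a$.
\end{proof}

\begin{remark}
The case $a=0$, applied to direct images, shows that the modules $\calR_\alpha$ of Definition~\ref{D:good} are regular at all divisorial valuations. So that definition does not depend on which notion of regularity is adopted.
\end{remark}

\subsection{Globalization}

\begin{theorem} \label{T:irr}
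Let $X$ be a nondegenerate differential scheme, let $Z$ be any reduced divisor on $X$, and let $\calE$ be a $\nabla$-module over $\calO_X(*Z)$.
\begin{enumerate}
\item[(a)] The set $N(\calE)\cup S$ is closed of pure codimension $2$. Its complement consists of the points at which $M=\bigoplus M_a$, where $M_a$ has the single slope $v(f^a)$ at every divisorial valuation $v$ centered on $\Spec A$.
\item[(b)] We have $S\subseteq N(\calE)\cup\Sigma$.
\item[(c)] If $Z$ has normal crossings in codimension $2$, then $N(\calE)$ has pure codimension $2$, the decomposition in (a) exists at every point outside $N(\calE)$, and
\[
T=N(\calE)\cup N(\End\calE).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:purity}, $S$ is closed of pure codimension 2. Suppose that $x$ is the generic point of a component of $N(\calE)\cup S$ of codimension at least 3. Then $M$ is split and $N(M)$ is the closed point of $\Spec A$, contrary to Proposition~\ref{P:split Cartier}. The same proposition gives the decomposition at points outside $N(\calE)\cup S$, and the converse is clear. This proves (a).

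If $x\notin N(\calE)\cup\Sigma$, then Proposition~\ref{P:surface} shows that $M\otimes\wt A_\frakq$ is split for every height two prime $\frakq$. By Corollary~\ref{C:split}, $x\notin S$. This proves (b).

The first two assertions of (c) follow from (a) and (b). Together with Theorem~\ref{T:nodal}, they show that both sides of the last equality are closed of pure codimension 2. The two sides have the same points of codimension 2 by Theorem~\ref{T:kedlaya}(c).
\end{proof}

\begin{remark}
The corresponding statement for the largest slope, in place of the sum of the slopes, is false even for normal crossings. For $E(1/xy)\oplus E(1/yz)\oplus E(1/zx)$, the largest slope at $v$ is $v(xyz)-\min\{v(x),v(y),v(z)\}$. This fails to be Cartier only at the origin.
\end{remark}

\section{Limits of purity}

We finally show that the exceptional set $\Sigma$ cannot be omitted from Theorems~\ref{T:nodal} and~\ref{T:irr}.

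\subsection{Prescribing the turning locus}

\begin{theorem} \label{T:counter}
Let $X$ be a smooth connected affine variety over $\CC$, and let $W$ be a nonempty closed subset of codimension at least $2$. Then there exist a divisor $Z$ and $\nabla$-modules $\calE,\calF$ over $\calO_X(*Z)$ such that the turning locus of $\calE$ and the non-Cartier locus $N(\calF)$ are both equal to $W$.
\end{theorem}
\begin{proof}
Let $b_0\neq0,b_1,\dots,b_m$ generate the ideal of $W$, and let $\lambda_1,\dots,\lambda_m$ be the roots of $p(t)=\sum b_it^{m-i}$. Let $\rho:X'\to X$ be the normalization in a finite Galois extension containing the $\lambda_j$, with group $G$. Note that $b_0\lambda_j\in\calO(X')$.

Choose $w_1,\dots,w_m\in\calO(X')$ such that the elements $\sigma w_j$, for $\sigma\in G$ and $1\leq j\leq m$, are distinct and nonzero. Let $g\in\calO(X)$ be the product of $b_0$, these elements, and the differences of all ordered pairs of distinct ones. Let $Z$ be the zero locus of $g$. Then $\rho$ is \'etale outside $Z$, and we put
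\[
\calF=\rho_*\bigoplus_jE(\lambda_j),\qquad
\calE=\rho_*\bigoplus_j\bigl(E(w_j/g^2)\oplus E(w_j/g^2+\lambda_j)\bigr).
\]
By Gauss's lemma, the irregularity of $\calF$ at $v$ is
\[
|G|\sum_j\max\{0,-v(\lambda_j)\}=|G|\bigl(v(b_0)-\min_iv(b_i)\bigr).
\]
Since $W$ has codimension at least 2, it follows that $N(\calF)=W$.

Let $x\in Z$, and let $B$ be any cover at $x$ which receives a map from $\calO(X')$ over $\calO(X)$. Over $B$, the module $\calE$ is the direct sum of the $E(\phi)$ with $\phi=\sigma w_j/g^2$ or $\phi=\sigma w_j/g^2+\sigma\lambda_j$. Each such $\phi$ has the form $\delta/g^2+\mu$, where $b_0\delta$ divides $g$ and $b_0\mu\in B$. So does each difference of two of them with different indices $(\sigma,j)$. Such an element equals
\[
\frac{\delta}{g^2}\Bigl(1+g\cdot\frac g\delta\,\mu\Bigr),
\]
so its inverse lies in $B$. The remaining nonzero differences are among the $\pm\lambda_j$, and each nonzero $\lambda_j$ occurs. By the uniqueness of admissible decompositions, $x$ is not a turning point if and only if, for such a cover $B$ and every $j$, either $\lambda_j$ or $\lambda_j^{-1}$ lies in $B$.

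If $x\notin W$, then $p(c)$ is a unit at $x$ for some $c\in\QQ$. Then $(\lambda_j-c)^{-1}$ is integral over $B$, hence in $B$, and the condition holds. Conversely, if the condition holds, then $p$ is a constant times a product of linear polynomials with unimodular coefficients in $B$. So the ideal $(b_0,\dots,b_m)B$ is principal. It is not contained in any height one prime, so it is the unit ideal and $x\notin W$.
\end{proof}

\subsection{Tacnodes and cusps}

The simplest plane curve singularities after the node already destroy purity.

\begin{example}
Take $X=\Aff^3$ and $p(t)=xt^2+yt+z$. Let $\rho:X'\to X$ be the double cover $w^2=y^2-4xz$, and put $\lambda=(w-y)/2x$ and $g=x(y^2-4xz)$. The two roots of $p$ are conjugate, so the preceding proof applies to
\[
\calF=\rho_*E(\lambda),\qquad\calE=\rho_*\bigl(E(w/g^2)\oplus E(w/g^2+\lambda)\bigr),
\]
which have ranks 2 and 4. The turning locus of $\calE$ and the set $N(\calF)$ both consist of the origin alone. The divisor $Z$ is the union of a quadric cone and a tangent plane. Away from the origin, its only singularities are tacnodes along the line $\Sigma=\{x=y=0\}$. Theorems~\ref{T:purity} and~\ref{T:nodal} show that $\Tmon$ is this whole line.
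\end{example}

\begin{example}
Let $\Gamma$ be a smooth plane cubic, with a flex as origin and Weierstrass function $\wp$. The surface of triples $(P_1,P_2,P_3)\in\Gamma^3$ with sum zero is an $S_3$-cover of the dual plane. It is \'etale outside the dual curve of $\Gamma$, a sextic whose only singularities are nine cusps. The three functions $\wp(P_i-P_j)$ are morphisms to $\PP^1$, are permuted by $S_3$, and have poles only over the sextic. They therefore define a nonconstant morphism $\PP^2\to\operatorname{Sym}^3\PP^1=\PP^3$. That is, they are the roots of a cubic polynomial whose coefficients $b_0,\dots,b_3$ are forms of the same positive degree with no common zero in $\PP^2$.

Let $\calF$ be the pullback to $\Aff^3$ of the direct image of $E(\wp(P_1-P_2))$. Its polar divisor is the cone over the sextic, which has only ordinary cusps in codimension 2. Its irregularity at $v$ is $2(v(b_0)-\min_iv(b_i))$, so $N(\calF)$ is the origin.
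\end{example}

\end{document}
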